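\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sf}{\mathcal{S}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pri}{\operatorname{Pr}}

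\begin{document}

\title{Stable ideals of separable $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a separable type $I$ $C^*$-algebra which is the sum of two stable ideals
and is not stable. Hence a separable $C^*$-algebra need not have a greatest stable ideal.
This answers a question of M.~R{\o}rdam, which S.~Ghasemi and P.~Koszmider had answered
for nonseparable algebras. We then determine all the ways in which stability
can be distributed over countably many ideals of a separable $C^*$-algebra.
For ideals $\I,\J$ consider the least $n$ such that $M_n((\I+\J)/\J)$ is stable.
We show that these numbers obey four laws, and that every function on a countable bounded
distributive lattice which obeys them is realized in a separable type $I$ algebra, as
well as in an AH algebra whose ideals are all generated by those coming from the lattice.
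In particular, if $\A$ is a sum of $k$ stable ideals, then $M_k(\A)$ is stable, and $k$ is optimal.
A separable algebra may have continuum many maximal stable ideals. We also characterize
the finite ideal lattices which force the existence of a greatest stable ideal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and goals}
A $C^*$-algebra $\A$ is stable if $\A\cong\A\otimes\K(\ell_2)$. In 1980 Blackadar showed that
a separable AF algebra is stable exactly when it has no nonzero bounded trace
(\cite{blackadar-af}). An intrinsic criterion valid for all $\sigma$-unital algebras was found by
Hjelmborg and R{\o}rdam, who deduced that stability passes to limits of sequences
of such algebras (\cite{hr}). Other permanence properties turned out to fail. Building on
Villadsen's use of Euler classes (\cite{villadsen1}), R{\o}rdam constructed nonstable simple
algebras $\A$ with $M_2(\A)$ stable (\cite{rordam-sns}) and a nonstable extension
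of $\K(\ell_2)$ by $C(Z)\otimes\K(\ell_2)$ (\cite{rordam-ext}). These phenomena disappear under regularity
hypotheses such as the corona factorization property (\cite{kn}, \cite{ng}) or absorption of the Jiang--Su
algebra (\cite{hrw}). In his survey of the subject R{\o}rdam asked the following.

\begin{question}[Question 6.5 of \cite{rordam-stable}]\label{question}
Must a (separable) $C^*$-algebra have a stable ideal which contains all of its stable ideals?
\end{question}

Ghasemi and Koszmider gave a negative answer for nonseparable algebras. Their example
(Theorem 7.7 of \cite{gk1}) is a scattered algebra whose stable ideals form
a chain with no maximal element. In \cite{gk2} they obtained such a chain of length $\omega_1$ consisting of
separable AF ideals. This mechanism is not available for a separable algebra, where
maximal stable ideals always exist by \cite{hr}. There the question is whether the sum of two stable
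ideals is stable, and as far as we know it has remained open.

This paper has three goals: a) to answer Question \ref{question} for separable algebras;
b) to find all the laws which govern the stability of ideals, of quotients and of matrix algebras
over them in the separable case; c) to describe the families of stable ideals which can occur.
The first is achieved in Section 4 by a short explicit construction.

\begin{theorem}\label{example}
There is a separable type $I$ $C^*$-algebra $\A$ with stable ideals $\I_1,\I_2$ such that
$\A=\I_1+\I_2$ is not stable. In particular, $\A$ has no greatest stable ideal.
\end{theorem}

\subsection{The stability index}
The failure of stability can be measured as follows.

\begin{definition}
The stability index $\ind(\A)$ of a nonzero separable $C^*$-algebra $\A$ is the least
$n\geq1$ such that $M_n(\A)$ is stable, or $\infty$ if there is no such $n$. We put $\ind(\{0\})=0$.
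For ideals $\I,\J$ of $\A$ we put $\ind(\I,\J)=\ind((\I+\J)/\J)$.
\end{definition}

Thus $\A$ is stable if and only if $\ind(\A)\leq1$. Any countably many ideals of $\A$ generate,
together with $\{0\}$ and $\A$, a countable distributive lattice. We describe
all possible restrictions of $\ind$ to such lattices. All abstract lattices below are distributive and have
a least element $0$ and a greatest element $1\neq0$.

\begin{definition}\label{admissible}
Suppose that $L$ is a lattice. A function $s:L\times L\to\N\cup\{\infty\}$ is called admissible if
for all $U,V,W\in L$ we have:
\begin{enumerate}
\item[(s1)] $s(U,V)=0$ if and only if $U\leq V$,
\item[(s2)] $s(U,W)\leq s(U,V)+s(V,W)$,
\item[(s3)] $s(U\vee V,V)=s(U,V)$,
\item[(s4)] $s(U,V\wedge W)=\max\{s(U,V),s(U,W)\}$.
\end{enumerate}
A copy of $L$ in a $C^*$-algebra $\A$ is a family $(\I_U)_{U\in L}$ of distinct ideals
with $\I_0=\{0\}$, $\I_1=\A$, $\I_{U\vee V}=\I_U+\I_V$ and $\I_{U\wedge V}=\I_U\cap\I_V$. It realizes $s$
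if $\ind(\I_U,\I_V)=s(U,V)$ for all $U,V\in L$.
\end{definition}

Our main result says that (s1)--(s4) is the complete list of laws.

\begin{theorem}\label{main}
Suppose that $L$ is a countable lattice and $s:L\times L\to\N\cup\{\infty\}$.
The following conditions are equivalent:
\begin{enumerate}
\item $s$ is admissible.
\item $s$ is realized by a copy of $L$ in a separable $C^*$-algebra.
\item $s$ is realized by a copy of $L$ in a separable type $I$ $C^*$-algebra.
\item $s$ is realized by a copy $(\I_U)_{U\in L}$ of $L$ in a separable AH algebra in which
every ideal is the closure of the union of an increasing sequence of the $\I_U$s.
\end{enumerate}
\end{theorem}
\begin{proof}
Each of (3), (4) implies (2), and (2) implies (1) by Proposition \ref{necessary}.
Condition (1) implies (3) and (4) by Propositions \ref{realizes}, \ref{type-one} and \ref{all-ideals}.
\end{proof}

If $L$ is finite, then the algebra in (4) has no ideals besides the $\I_U$s. So the theorem lists all
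possible indices of all subquotients of separable algebras with finitely many ideals. The lattices with two
and three elements give back simple algebras of any finite index and nonstable extensions
of stable algebras, which were found in \cite{rordam-sns} and \cite{rordam-ext}.

Several of our tools are borrowed. The Euler class obstruction is due to Villadsen (\cite{villadsen1}),
and its use against stability to R{\o}rdam (\cite{rordam-sns}, \cite{rordam-ext}). The example in Section 4 is
modelled on the extension from \cite{rordam-ext}. Point evaluations twisted by line
bundles come from \cite{villadsen2}. Removing an error term which lies in a stable ideal by means of
isometries, as in Section 3, is a standard device (see e.g. \cite{ng}). The additional ingredient in Section 5
is a construction with projective bundles (Lemma \ref{projective}). It lets an obstruction
pass from a quotient to an ideal at exactly the rate permitted by (s2).

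\subsection{Families of stable ideals}
In Section 6 we derive from Theorem \ref{main} a description of the subsets of a countable lattice which can be its
sets of stable ideals (Theorem \ref{families}), as well as the following consequences:
\begin{itemize}
\item There is a nonstable separable AH algebra with exactly five ideals, whose four proper ideals are stable.
Five is the least number of ideals in a counterexample to Question \ref{question}. We determine all finite
ideal lattices which admit a separable counterexample (Corollary \ref{finite}).
\item A separable sum of $k$ stable ideals has index at most $k$, and this is attained for each $k$.
A separable type $I$ algebra generated by stable ideals may have no stable matrix algebra
(Corollary \ref{sums}).
\item A separable type $I$ algebra may have continuum many maximal stable ideals (Corollary \ref{continuum}).
\end{itemize}
In contrast with the examples of \cite{gk1} and \cite{gk2}, a separable counterexample cannot be
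scattered (Proposition \ref{positive}). We do not know if it can have real rank zero.

\subsection{Notation and terminology}
For $C^*$-algebras we follow \cite{blackadar}. Ideals are closed and two-sided, $\M(\A)$ is the multiplier
algebra of $\A$, and $\N=\{0,1,2,\dots\}$. An $n$-column over $\A$ is an element of $M_{n,1}(\A)$.
Elements of $\M(\A)$ multiply matrices over $\A$ entrywise.

Vector bundles are complex, of finite rank, and carry Hermitian metrics. Manifolds are compact and connected.
We write $nE$ for the sum of $n$ copies of a bundle $E$, and $\End(E)$ for the
$C^*$-algebra of its continuous endomorphisms. If $E$ and $H$ are bundles over $Z$ and $Y$, then
$E\boxplus H$ is the sum of their pullbacks to $Z\times Y$. The same symbol is used for endomorphisms.
An AH algebra is the limit of a sequence of finite direct sums of algebras of the form $\End(E)$.
The connecting maps need not be unital or injective.

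\section{Review of the tools - stability and Euler classes}

\begin{theorem}\label{known}
Suppose that $\A$ is a separable $C^*$-algebra.
\begin{enumerate}
\item Assume that for all positive $a,e\in\A$ with $ea=a$ and all $\varepsilon>0$ there is $x\in\A$ with
$ax=0$ and $\|x^*x-a\|<\varepsilon$. Then $\A$ is stable (Theorem 2.1 and Proposition 2.2 of \cite{hr}).
\item The closure of the union of an increasing sequence of stable ideals of $\A$ is stable
(Corollary 4.1 of \cite{hr}).
\item If $\A$ is stable, then so are its ideals and quotients (Corollary 2.3 of \cite{rordam-stable}).
\end{enumerate}
\end{theorem}

\begin{lemma}\label{columns}
Suppose that $M_n(\A)$ is stable. Then there are $n$-columns $t_k$ over $\M(\A)$, for $k\in\N$,
such that $t_k^*t_l=\delta_{k,l}1$ and $\|bt_k\|\to0$ for every $b\in\A$.
\end{lemma}
\begin{proof}
Write $M_n(\A)\cong\B\otimes\K(\ell_2)$ and take isometries $S_k$ of $\ell_2$ with pairwise orthogonal ranges.
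The elements $1\otimes S_k$ give isometries $w_k\in\M(M_n(\A))=M_n(\M(\A))$ with pairwise orthogonal ranges
such that $\|cw_k\|\to0$ for all $c\in M_n(\A)$. Let $t_k$ be the first column of $w_k$.
\end{proof}

For a bundle $E$ of rank $r$ over a manifold $Z$ let $\eu(E)=c_r(E)\in H^{2r}(Z;\R)$ be its Euler class, and put
$$f_E(t)=\sum_{i=0}^rc_i(E)t^{r-i}.$$
This is a monic polynomial with central coefficients in $H^*(Z;\R)$, and $f_E(0)=\eu(E)$. The zero bundle has Euler class $1$.
We need the following standard facts (see \cite{bott-tu}, especially Sections 20 and 21).
\begin{enumerate}
\item[(E1)] $f_{E\oplus F}=f_Ef_F$. If $E$ has a nowhere vanishing section, then $\eu(E)=0$.
\item[(E2)] If $\eu(E)^m\neq0$ and $\eu(H)^m\neq0$, then $\eu(E\boxplus H)^m\neq0$. This follows from the K\"unneth formula.
\item[(E3)] If $\Lambda$ is the hyperplane bundle over $\CP^m$, then $\eu(\Lambda)^m\neq0$, while $(m+1)\Lambda$
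has a nowhere vanishing section, given by the homogeneous coordinates.
\item[(E4)] Let $E\neq0$, let $\pi:P(E)\to Z$ be the bundle of lines in $E$, let $\Lambda$ be the dual of the
tautological line subbundle of $\pi^*E$, and let $z=c_1(\Lambda)$. Then $t\mapsto z$ induces an isomorphism
$H^*(Z;\R)[t]/(f_E)\cong H^*(P(E);\R)$. For any bundle $F$ over $Z$ we have $\eu(\pi^*F\otimes\Lambda)=f_F(z)$.
\end{enumerate}

\section{The stability index of extensions and pullbacks}

In this section all $C^*$-algebras are separable.

\begin{definition}
Let $n\geq1$. A positive $a\in\A$ is called $n$-movable in $\A$ if for every finite $\Phi\subseteq\A$ and
every $\varepsilon>0$ there is an $n$-column $x$ over $\A$ such that $\|x^*x-a\|<\varepsilon$ and
$\|bx\|<\varepsilon$ for all $b\in\Phi$.
\end{definition}

The next lemma contains R{\o}rdam's observation that the stability of $M_n(\A)$ implies that of $M_{n+1}(\A)$
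(Proposition 2.1 of \cite{rordam-sns}).

\begin{lemma}\label{movable}
Suppose that $n\geq1$. The following are equivalent:
\begin{enumerate}
\item $M_n(\A)$ is stable,
\item $\ind(\A)\leq n$,
\item every positive element of $\A$ is $n$-movable in $\A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) $\Rightarrow$ (2) is clear.

(2) $\Rightarrow$ (3) Some $M_m(\A)$ with $1\leq m\leq n$ is stable. Use the columns $t_ka^{1/2}$, with $t_k$
from Lemma \ref{columns}, extended by zeros.

(3) $\Rightarrow$ (1) Let $a,e\in M_n(\A)$ be positive with $ea=a$. Fix a positive contraction $f\in\A$ such that
$fa^{1/2}$ is close to $a^{1/2}$. Choose $n$-columns $y_1,\dots,y_n$ one after another, using the movability of $f^2$.
When choosing $y_i$, put in $\Phi$ the entries of $e$ and the adjoints of the entries of $y_1,\dots,y_{i-1}$.
In this way we obtain a matrix $y=(y_1,\dots,y_n)\in M_n(\A)$ with $\|y^*y-f^2\otimes1_n\|$ and $\|ey\|$ as small as we wish.
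Then $x=(1-e)ya^{1/2}$ satisfies $ax=0$, and $x^*x$ is as close to $a$ as we wish. Apply Theorem \ref{known} (1).
\end{proof}

Together with Theorem \ref{known} this shows that the index does not increase on passing to an ideal
or a quotient, and that for an increasing sequence of ideals we have
\begin{equation}\label{continuity}
\ind\Big(\overline{\bigcup\nolimits_k\I_k}\Big)=\sup\nolimits_k\ind(\I_k).
\end{equation}

\begin{lemma}\label{projections}
Suppose that $n\geq1$.
\begin{enumerate}
\item If $\A$ has an approximate unit of projections $(q_k)$ and there are $n$-columns $v_k$ over $\A$ with
$v_k^*v_k=q_k$ and $q_kv_k=0$, then $\ind(\A)\leq n$.
\item If $\ind(\A)\leq n$ and $p\in\A$ is a projection, then there is an $n$-column $x$ over $\A$ such that
$w=(1-p)xp$ satisfies $\|w^*w-p\|<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $a\geq0$ and $x_k=v_ka^{1/2}$. Then $x_k^*x_k\to a$ and $bx_k=b(1-q_k)x_k\to0$ for every $b\in\A$.
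For (2), take $x$ with $\|x^*x-p\|<1/2$ and $\|px\|<1/2$, and note that $w^*w=px^*xp-(pxp)^*(pxp)$.
\end{proof}

\begin{lemma}\label{gluing}
Suppose that $\I$ is an ideal of $\A$, that $\ind(\A/\I)\leq n$, and that every positive element of $\I$ is
$n$-movable in $\A$. Then $\ind(\A)\leq n$.
\end{lemma}
\begin{proof}
Let $\pi:\A\to\A/\I$ be the quotient map. Fix a positive $a\in\A$, a finite $\Phi\subseteq\A$ and $\varepsilon>0$.
There is an $n$-column $x$ over $\A$ with $\|\pi(x^*x-a)\|<\varepsilon$ and $\|\pi(bx)\|<\varepsilon$ for $b\in\Phi$.
Let $u$ run through an approximate unit of $\I$ which is quasicentral in $\A$. Then
$\|c(1-u)^{1/2}\|\to\|\pi(c)\|$ for every matrix $c$ over $\A$. Put
$$y=x(1-u)^{1/2},\qquad a_0=(1-u)^{1/2}a(1-u)^{1/2},\qquad a_1=u^{1/2}au^{1/2}.$$
For $u$ far enough the numbers $\|y^*y-a_0\|$, $\|a-a_0-a_1\|$ and $\|by\|$, for $b\in\Phi$, are all less than $\varepsilon$.
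As $a_1\in\I$ is $n$-movable in $\A$, there is an $n$-column $y'$ such that $\|y'^*y'-a_1\|$, $\|y^*y'\|$ and
$\|by'\|$, for $b\in\Phi$, are less than $\varepsilon$. Now $\|(y+y')^*(y+y')-a\|<5\varepsilon$ and
$\|b(y+y')\|<2\varepsilon$ for $b\in\Phi$. So $a$ is $n$-movable.
\end{proof}

\begin{proposition}\label{extension}
Suppose that $\I$ is an ideal of $\A$. Then $\ind(\A)\leq\ind(\I)+\ind(\A/\I)$.
\end{proposition}
\begin{proof}
We may assume that $n=\ind(\I)$ and $m=\ind(\A/\I)$ are finite and nonzero. By Lemma \ref{gluing} it is enough to show
that each positive contraction $a\in\I$ is $(n+m)$-movable in $\A$. Fix a finite $\Phi\subseteq\A$ and $\varepsilon>0$.
Choose a positive contraction $e\in\A$ with $\|b(1-e)\|<\varepsilon$ for $b\in\Phi$, and put $f=1-(1-e)^2\in\A$.

Let $\pi:\A\to\A/\I$ be the quotient map, and let $t_k$ be the $m$-columns given by Lemma \ref{columns} for $\A/\I$.
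For a large $k$, lift the matrix
$$\big(t_{k+1}\pi(f)^{1/2},\dots,t_{k+n}\pi(f)^{1/2}\big)$$
to $v\in M_{m,n}(\A)$. Then $d=v^*v-f\otimes1_n$ belongs to $M_n(\I)$, and $\|\pi(bv)\|<\varepsilon$ for $b\in\Phi$.

Lemma \ref{columns} applied to $\I$ gives $n$-columns $y_l$ over $\I$ such that $y_l^*y_l=a$ and $cy_l\to0$ for all $c\in\I$.
Consequently $\limsup_l\|cy_l\|\leq\|\pi(c)\|$ for every matrix $c$ over $\A$ with $n$ columns. Consider the $(n+m)$-columns
$$x_l=\begin{pmatrix}(1-e)y_l\\ vy_l\end{pmatrix}.$$
We have $x_l^*x_l=a+y_l^*dy_l\to a$ and $\limsup_l\|bx_l\|<2\varepsilon$ for $b\in\Phi$, as required.
\end{proof}

\begin{proposition}\label{pullback}
Suppose that $\I,\J$ are ideals of $\A$. Then
$$\ind(\A/(\I\cap\J))=\max\{\ind(\A/\I),\ind(\A/\J)\}.$$
\end{proposition}
\begin{proof}
The inequality $\geq$ holds since the index does not increase in quotients. For the other one we may assume that
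$\I\cap\J=\{0\}$ and that the right-hand side $n$ is finite and nonzero.
The quotient map $\pi:\A\to\A/\J$ is isometric on $\I$ and maps it onto an ideal.
Let $a\in\I$ be positive and let $t_k$ be the $n$-columns given by Lemma \ref{columns} for $\A/\J$. There are
$n$-columns $x_k$ over $\I$ with $\pi(x_k)=t_k\pi(a)^{1/2}$. Then $x_k^*x_k=a$ and
$\|bx_k\|=\|\pi(bx_k)\|\to0$ for all $b\in\A$. So $a$ is $n$-movable in $\A$, and Lemma \ref{gluing} applies.
\end{proof}

\begin{proposition}\label{necessary}
The function $\ind(\cdot,\cdot)$ on the ideals of $\A$ satisfies (s1)--(s4).
Moreover $\ind(\I+\J)\leq\ind(\I)+\ind(\J)$ for all ideals $\I,\J$.
\end{proposition}
\begin{proof}
Conditions (s1) and (s3) follow from the definition. Let $\I,\J,\J'$ be ideals.
The algebra $(\I+\J+\J')/\J'$ has the ideal $(\J+\J')/\J'$, and the corresponding quotient is a quotient of $(\I+\J)/\J$.
So its index is at most $\ind(\J,\J')+\ind(\I,\J)$ by Proposition \ref{extension}. As it contains $(\I+\J')/\J'$ as an ideal,
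we get (s2). Since $(\I+\J)/\J\cong\I/(\I\cap\J)$, condition (s4) is Proposition \ref{pullback} for the algebra $\I$
and its ideals $\I\cap\J$, $\I\cap\J'$. The last statement follows from Proposition \ref{extension},
because $(\I+\J)/\I$ is a quotient of $\J$.
\end{proof}

\section{Two stable ideals with a nonstable sum}

\begin{proof}[Proof of Theorem \ref{example}]
Let $Z=\prod_{i\in\{1,2\},\,k\in\N}\CP^k$, and let $\Lambda_{i,k}$ be the pullback to $Z$ of the hyperplane bundle over the
factor with index $(i,k)$. By the block $(i,k)$ we mean the Hilbert $C(Z)$-module of sections of $(k+1)\Lambda_{i,k}$,
with the copies of $\Lambda_{i,k}$ numbered $0,\dots,k$. By (E3) every block contains a trivial line bundle.
Let $\E$ be the direct sum of all the blocks, and let $\D$ be the algebra of compact operators on the module $\E$.
The projections $d_N$ onto the sum of the blocks with $k\leq N$ form an approximate unit of $\D$.

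For $i\in\{1,2\}$ and $r,t\in\N$ define an adjointable operator $e^i_{r,t}$ on $\E$ as follows. In each block $(i,k)$
with $k\geq\max\{r,t\}$ it maps the copy number $t$ identically onto the copy number $r$. It vanishes on all other copies
and all other blocks. Modulo $\D$, the families $(e^1_{r,t})$ and $(e^2_{r,t})$ are mutually orthogonal
systems of nonzero matrix units. Put
$$\I_i=C^*(\D\cup\{e^i_{r,t}:r,t\in\N\}),\qquad\A=\I_1+\I_2.$$
Then $\A$ is a separable $C^*$-algebra, $\I_1$ and $\I_2$ are its ideals, and $\A/\D\cong\K(\ell_2)\oplus\K(\ell_2)$.
As $\D$ is Morita equivalent to $C(Z)$, the algebra $\A$ is of type $I$.

We show that $\I_1$ is stable; the case of $\I_2$ is symmetric. The projections
$$q_N=d_N+(1-d_N)\sum_{r\leq N}e^1_{r,r}$$
form an approximate unit of $\I_1$. The element $v'=(1-d_{2N})\sum_{r\leq N}e^1_{r+N+1,r}$ of $\I_1$ satisfies
$v'^*v'=(1-d_{2N})q_N$ and $q_Nv'=0$. The remaining part $d_{2N}q_N$ of $q_N$ is the projection onto the sections of a vector bundle.
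This bundle embeds in a trivial one, and hence in the sum of finitely many blocks $(2,k)$ with $k>2N$. So there is
$v''\in\D$ with range in these blocks such that $v''^*v''=d_{2N}q_N$. These blocks are orthogonal to the ranges of $q_N$ and of $v'$.
Hence $v=v'+v''$ satisfies $v^*v=q_N$ and $q_Nv=0$, and $\I_1$ is stable by Lemma \ref{projections} (1).

Now suppose that $\A$ is stable, and let $p=e^1_{0,0}+e^2_{0,0}$. By Lemma \ref{projections} (2) there is $w\in\A$
with $pw=0$ and $\|w^*w-p\|<1$. The block $(1,0)$ is a trivial line bundle lying in the range of $p$. Let $\xi$ be a
section of it of constant length one, and let $\eta=w\xi$. Then $p\eta=0$ and $\langle\eta,\eta\rangle$ is invertible in $C(Z)$.
Since $d_N\eta\to\eta$, for a large $N$ the element $d_N\eta$ is a nowhere vanishing section of
$$\bigoplus_{i\in\{1,2\},\,k\leq N}k\Lambda_{i,k}.$$
Fix all coordinates with $k>N$. The restriction of this bundle to the product of the remaining factors has a nonzero Euler class
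by (E2) and (E3). This contradicts (E1).
\end{proof}

\section{The general case - algebras with prescribed indices}

Throughout this section $L$ is a countable lattice and $s$ is an admissible function on $L\times L$.

\subsection{Projective bundles}

\begin{lemma}\label{projective}
Suppose that $E=G\oplus F$ is a bundle over a manifold $Z$, that $G$ has a nowhere vanishing section,
and that $\eu(F)^l\neq0$ for some $l\geq0$. Let $n\geq1$, and let $\pi:P(nE)\to Z$ and $\Lambda$ be as in (E4) for the bundle $nE$.
Then $n(\pi^*E\otimes\Lambda)$ has a nowhere vanishing section, while
$$\eu(\pi^*F\otimes\Lambda)^{n+l}\neq0.$$
\end{lemma}
\begin{proof}
Tensoring the inclusion $\Lambda^*\subseteq\pi^*(nE)$ with $\Lambda$ gives the section. Suppose that
$\eu(\pi^*F\otimes\Lambda)^{n+l}=0$. By (E4) and (E1) there is $g\in H^*(Z;\R)[t]$ with $f_F^{n+l}=gf_G^nf_F^n$.
A monic polynomial is not a zero divisor, so $f_F^l=gf_G^n$. Substituting $t=0$ we obtain
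$\eu(F)^l=g(0)\eu(G)^n=0$, a contradiction.
\end{proof}

\subsection{The inductive system}
By (s1) and (s2), the function $s$ is nondecreasing in the first variable and nonincreasing in the second.
Fix a sequence $(U_k)_{k\in\N}$ in $L$ such that $U_0=1$ and every element of $L$ is equal to $U_k$ for infinitely many even $k$.
Let $L_k$ be the finite sublattice generated by $0,U_0,\dots,U_k$.

An element $P\neq1$ of a lattice is prime if $U\wedge V\leq P$ implies $U\leq P$ or $V\leq P$.
Let $\Pri(L_k)$ be the set of prime elements of the lattice $L_k$. Every element of a finite distributive lattice is the meet of the
primes above it. So (s4) gives, with $\max\emptyset=0$,
\begin{equation}\label{primes}
s(U,V)=\max\{s(U,P):P\in\Pri(L_k),\ V\leq P\}\qquad(U,V\in L_k).
\end{equation}
For $P'\in\Pri(L_{k+1})$ let $P'|L_k$ be the largest element of $L_k$ below $P'$. It belongs to $\Pri(L_k)$. Put
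$$C_k=\{(P,j,m):P\in\Pri(L_k),\ 0\leq m\leq j\leq k,\ m<s(U_j,P)\}.$$
The first coordinate of $c\in C_k$ is denoted by $P_c$. Note that $(P,0,0)\in C_k$ for all $P\in\Pri(L_k)$.
The parent of $c'=(P',j,m)\in C_{k+1}$ is $c=(P'|L_k,j,m)$ if $j\leq k$, and $c=(P'|L_k,0,0)$ if $j=k+1$.
It belongs to $C_k$, because $s(U_j,P')\leq s(U_j,P'|L_k)$, and it satisfies
\begin{equation}\label{parent}
U\leq P_{c'}\iff U\leq P_c\qquad(U\in L_k).
\end{equation}

We will define by recursion bundles $E_c$ over manifolds $Z_c$ for $c\in C_k$, the algebras
$$\A_k=\bigoplus_{c\in C_k}\End(E_c),$$
and $*$-homomorphisms $\phi_k:\A_k\to\A_{k+1}$. The sets $C_k$ are treated as pairwise disjoint, so $E_c$ and $Z_c$ depend also on $k$.
For $U\in L_k$ put
$$\I^k_U=\{a\in\A_k:a_c=0\text{ whenever }U\leq P_c\},$$
and let $q^k_U$ be the unit of this ideal. The map $U\mapsto\I^k_U$ takes joins to sums and, since the $P_c$s are prime, meets to intersections.
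For $j\leq k$ let $p^k_j$ be the image of $q^j_{U_j}$ in $\A_k$. For $c=(P,j,m)\in C_k$ let $G_c$ and $F_c$ be
the range and the kernel of the projection $(p^k_j)_c$, so that $E_c=G_c\oplus F_c$. We will maintain the following condition:
\begin{enumerate}
\item[$(*)$] for every $c=(P,j,m)\in C_k$ the bundle $G_c$ has a nowhere vanishing section and $\eu(F_c)^m\neq0$.
\end{enumerate}
The role of the summand $(P,j,m)$ is to witness that the image of the ideal indexed by $U_j$ has index bigger than $m$ modulo any ideal indexed by an element below $P$.
The set $C_0$ has one element, and we start with $\A_0=\C$, for which $(*)$ holds.

\begin{definition}
Suppose that $\A_k$ has been defined and $c=(P,j,m)\in C_k$. An attachment for $c$ is a triple $(Y,H,\psi)$, where $H$ is a
bundle over a manifold $Y$ and $\psi:\A_k\to\End(H)$ is a $*$-homomorphism such that:
\begin{enumerate}
\item[(a1)] $\psi$ vanishes on $\I^k_P$,
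\item[(a2)] the kernel bundle of the projection $\psi(p^k_j)$ has Euler class whose $m$-th power is nonzero.
\end{enumerate}
The trivial attachment is the one where $Y$ is a point and $H=0$.
\end{definition}

Given an attachment $(Y_c,H_c,\psi_c)$ for each $c\in C_k$, we define the next stage as follows. For $c'\in C_{k+1}$ with parent $c$ put
\begin{equation}\label{step}
Z_{c'}=Z_c\times Y_c,\qquad E_{c'}=E_c\boxplus H_c,\qquad\phi_k(a)_{c'}=a_c\boxplus\psi_c(a).
\end{equation}

\begin{lemma}\label{preserved}
Suppose that $(*)$ holds for $k$. Then it holds for $k+1$. Moreover, for $U\in L_k$ we have
$\phi_k[\I^k_U]\subseteq\I^{k+1}_U$, and $\phi_k(q^k_U)$ generates $\I^{k+1}_U$ as an ideal.
\end{lemma}
\begin{proof}
Let $c'=(P',j,m)\in C_{k+1}$ have parent $c$. If $j\leq k$, then $G_{c'}$ contains the pullback of $G_c$, and
$F_{c'}=F_c\boxplus\ker\psi_c(p^k_j)$. So $(*)$ for $c'$ follows from (a2) and (E2). If $j=k+1$, then
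$s(U_j,P')>0$, so $U_j\not\leq P'$. Hence $F_{c'}=0$, and $G_{c'}=E_{c'}$ contains the pullback of $G_c$. Again $(*)$ holds.

If $U\leq P_{c'}$, then $U\leq P_c$ by \eqref{parent}. So each $a\in\I^k_U\subseteq\I^k_{P_c}$ satisfies $a_c=0$ and,
by (a1), $\psi_c(a)=0$. This gives the inclusion. If $U\not\leq P_{c'}$, then $(q^k_U)_c=1$, so
$\phi_k(q^k_U)_{c'}$ is nonzero at every point of $Z_{c'}$. Such an element generates $\End(E_{c'})$ as an ideal.
\end{proof}

The attachments which produce stability come from the next lemma. This is where (s2) and (s3) are used.

\begin{lemma}\label{stabilizing}
Suppose that $(*)$ holds for $k$, that $V\in L_k$, $c=(P,j,m)\in C_k$, and that $n=s(V,P)$ is finite and nonzero.
Then there is an attachment $(Y,H,\psi)$ for $c$ such that:
\begin{enumerate}
\item $\psi$ vanishes on $\I^k_V$,
\item over $Z_c\times Y$, the pullback of $E_c$ embeds in the pullback of $nH$,
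\item $\psi(a)$ depends only on coordinates of $a$ with indices $(Q,j,m')$, where $m'<m$.
\end{enumerate}
\end{lemma}
\begin{proof}
First we find an attachment $(Y_0,H_0,\psi_0)$ satisfying (1) and (3) such that $nH_0$ has a nowhere vanishing section.

If $n>m$, take $Y_0=\CP^m$, the hyperplane bundle as $H_0$, and $\psi_0=0$. This works by (E3).

Suppose that $n\leq m$. By (s2) and (s3),
$$m<s(U_j,P)\leq s(U_j,V\vee P)+s(V\vee P,P)=s(U_j,V\vee P)+n.$$
By \eqref{primes} there is $Q\in\Pri(L_k)$ with $V\vee P\leq Q$ and $s(U_j,Q)>m-n\geq0$.
Thus $d=(Q,j,m-n)$ belongs to $C_k$. By $(*)$ we may apply Lemma \ref{projective} to $E_d=G_d\oplus F_d$ with $l=m-n$. Put
$$Y_0=P(nE_d),\qquad H_0=\pi^*E_d\otimes\Lambda,\qquad\psi_0(a)=\pi^*(a_d)\otimes1.$$
Then $nH_0$ has a nowhere vanishing section, and (3) is clear. As $P\leq Q$ and $V\leq Q$, we have (a1) and (1).
The kernel of $\psi_0(p^k_j)$ is $\pi^*F_d\otimes\Lambda$, so (a2) is the conclusion of Lemma \ref{projective}.

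Now choose $N$ such that $E_c$ embeds in the trivial bundle of rank $N$. Let $Y=Y_0^N$, and let $H$ and $\psi(a)$ be the $\boxplus$-sums of $N$ copies
of $H_0$ and of $\psi_0(a)$. Conditions (a1), (1) and (3) persist, and (a2) persists by (E2). The bundle $nH$ contains a trivial
bundle of rank $N$, which gives (2).
\end{proof}

At an even stage $k$ we use the attachments from Lemma \ref{stabilizing} with $V=U_k$ for all $c\in C_k$ with $0<s(U_k,P_c)<\infty$,
and the trivial attachment for all other $c$. The attachments at odd stages are arbitrary for the moment.
Let $\A$ be the limit of the resulting system. It is a separable AH algebra.
For $U\in L$ let $\I_U$ be the closure of the union of the images of the ideals $\I^k_U$ in $\A$.

\subsection{The indices in the limit}

\begin{proposition}\label{realizes}
For any choice of attachments at odd stages, $(\I_U)_{U\in L}$ is a copy of $L$ in $\A$ which realizes $s$.
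\end{proposition}
\begin{proof}
Clearly $\I_0=\{0\}$, $\I_1=\A$ and $\I_{U\vee V}=\I_U+\I_V$. The ideal $\I_U\cap\I_V$ is the closed span of $\I_U\I_V$,
so it equals $\I_{U\wedge V}$. Once we know that $\ind(\I_U,\I_V)=s(U,V)$, the $\I_U$s are distinct by (s1).

Fix $U,V\in L$ and let $\B=(\I_U+\I_V)/\I_V$. If $U\leq V$, then $\B=\{0\}$ and $s(U,V)=0$. So assume that $U\not\leq V$.
The algebra $\A/\I_V$ is the limit of the algebras $\A_k/\I^k_V$. Hence, if $a\in\A_k$ has images $a^l\in\A_l$, then the norm
of its image in $\A/\I_V$ is
\begin{equation}\label{norm}
\lim_{l\to\infty}\max\{\|a^l_c\|:c\in C_l,\ V\leq P_c\}.
\end{equation}

First we show that $\ind(\B)\leq n$ if $n=s(U,V)$ is finite. Consider the even $k$ such that $U_k=U$ and $V\in L_k$.
The images of the corresponding projections $q^k_U$ form an approximate unit of $\B$. Fix such a $k$ and let $q=\phi_k(q^k_U)$.
Suppose that $c'\in C_{k+1}$ satisfies $V\leq P_{c'}$ and $U\not\leq P_{c'}$. By \eqref{parent} its parent $c$ has the same two properties,
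so $0<s(U,P_c)\leq n$. By Lemma \ref{stabilizing} (1), the range of $q_{c'}$ is the pullback of $E_c$ and its kernel is the pullback of $H_c$.
By Lemma \ref{stabilizing} (2) and the polar decomposition there is an $n$-column $v_{c'}$ over $\End(E_{c'})$ with
$v_{c'}^*v_{c'}=q_{c'}$ and $q_{c'}v_{c'}=0$. Put $v_{c'}=0$ for all other $c'$. Then $v$ is an $n$-column over $\I^{k+1}_U$ with $qv=0$.
Since $q_{c'}=0$ whenever $U\leq P_{c'}$, we also have $v^*v-q\in\I^{k+1}_V$. So $\ind(\B)\leq n$ by Lemma \ref{projections} (1).

Next we show that $\ind(\B)>m$ whenever $0\leq m<s(U,V)$. Choose $j\geq m$ with $U_j=U$ and $V\in L_j$. Let $p\in\B$ be the image of $q^j_U$.
By \eqref{primes}, for every $k\geq j$ there is $P\in\Pri(L_k)$ such that
\begin{equation}\label{witness}
V\leq P\quad\text{and}\quad c=(P,j,m)\in C_k.
\end{equation}
For such $c$ we have $(p^k_j)_c\neq0$ by $(*)$. So $p\neq0$ by \eqref{norm}, which settles the case $m=0$.

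Let $m\geq1$ and suppose that $\ind(\B)\leq m$. Take an $m$-column $x$ as in Lemma \ref{projections} (2) for the projection $p$.
After a small perturbation we may assume that $x$ is the image of a column over some $\A_k$ with $k\geq j$.
Increasing $k$ and using \eqref{norm}, we obtain an $m$-column $w=(1-p^k_j)wp^k_j$ over $\A_k$ such that
$\|(w^*w-p^k_j)_c\|<1$ for all $c\in C_k$ with $V\leq P_c$. For $c$ as in \eqref{witness}, the coordinate $w_c$ defines a fibrewise injective
bundle map $G_c\to mF_c$. As $G_c$ has a nowhere vanishing section, so does $mF_c$. Hence $\eu(F_c)^m=0$, contrary to $(*)$.
\end{proof}

\subsection{The attachments at odd stages}

\begin{proposition}\label{type-one}
Suppose that all attachments at odd stages are trivial. Then $\A$ is of type $I$.
\end{proposition}
\begin{proof}
Now every attachment used satisfies (3) of Lemma \ref{stabilizing}. For $1\leq j\leq k$ and $0\leq m\leq j+1$, let $\J^k_{j,m}$
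be the sum of the summands of $\A_k$ with indices $(P,j,m')$, where $m'\geq m$.
Let $a\in\J^k_{j,m}$ and suppose that $\phi_k(a)_{c'}\neq0$. By \eqref{step}, the parent $c$ of $c'$ has the form $(P,j,m')$ with $m'\geq m$.
As $j\geq1$, the last two coordinates of $c'$ and $c$ agree. Thus $\phi_k[\J^k_{j,m}]\subseteq\J^{k+1}_{j,m}$, and in the limit we get ideals
$$\J_{j,0}\supseteq\J_{j,1}\supseteq\dots\supseteq\J_{j,j+1}=\{0\}$$
of $\A$. Let $\J$ be the closed sum of the $\J_{j,0}$ for $j\geq1$. Being of type $I$ is preserved by extensions and by closed sums of ideals.
So it is enough to prove that the algebras $\J_{j,m}/\J_{j,m+1}$, for $m\leq j$, and $\A/\J$ are of type $I$.

Each of them is the limit of the algebras $\B_k=\bigoplus_P\End(E_{(P,j,m)})$, for $k\geq j$, where $j$ and $m$ are fixed and
$j=m=0$ in the case of $\A/\J$. The connecting maps are $a\mapsto(a_c\boxplus0)_{c'}$.
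By $(*)$ there is a projection $f\in\B_j$ which has rank one in every summand. Its image in each $\B_k$ again has rank one in every summand.
So it generates $\B_k$ as an ideal and cuts out a commutative corner. The same then holds in the limit. Hence the limit is Morita equivalent to
a commutative algebra, and so it is of type $I$.
\end{proof}

\begin{lemma}\label{evaluating}
Suppose that $k$ is odd and $b\in\A_k$. Then the attachments at stage $k$ can be chosen so that, regardless of later choices,
the ideal generated by the image of $b$ in $\A$ is one of the $\I_U$s.
\end{lemma}
\begin{proof}
Let $T=\{d\in C_k:b_d\neq0\}$, and for $d\in T$ pick $z_d\in Z_d$ with $b_d(z_d)\neq0$. For $c=(P,j,m)\in C_k$ let
$\rho_c:\A_k\to M_R(\C)$ be the direct sum of the evaluations $a\mapsto a_d(z_d)$ over all $d\in T$ with $P\leq P_d$.
Here $R$ depends on $c$ and may be zero. Let $\Lambda$ be the hyperplane bundle over $Y_c=\CP^{mR}$, and put $H_c=\C^R\otimes\Lambda$ and
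$\psi_c(a)=\rho_c(a)\otimes1$. Condition (a1) is clear. The kernel of $\psi_c(p^k_j)$ is $r\Lambda$ for some $r\leq R$, so (a2) follows from (E3).

Let $U$ be the least element of $L_k$ such that $b\in\I^k_U$. Suppose that $c'\in C_{k+1}$ has parent $c$ and $U\not\leq P_{c'}$.
Then $U\not\leq P_c$, so $b\notin\I^k_{P_c}$. This means that $P_c\leq P_d$ for some $d\in T$, and so $\rho_c(b)\neq0$.
Hence $\phi_k(b)_{c'}$ is nonzero at every point. It follows that $\phi_k(b)$ generates the ideal $\I^{k+1}_U$, whose image
generates $\I_U$ by Lemma \ref{preserved}.
\end{proof}

\begin{proposition}\label{all-ideals}
The attachments at odd stages can be chosen so that every ideal of $\A$ is the closure of the union of an increasing sequence of the $\I_U$s.
\end{proposition}
\begin{proof}
As soon as $\A_k$ is constructed, fix a countable dense subset $D_k$ of its positive cone which is closed under the maps
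$b\mapsto(b-\delta)_+$ for rational $\delta>0$. By the usual bookkeeping, apply Lemma \ref{evaluating} to the image of each element of each $D_k$
at some later odd stage. Let $D\subseteq\A$ be the union of the images of the $D_k$s. Every element of $D$ generates some $\I_U$.

Let $\J$ be an ideal of $\A$, let $a\in\J$ be positive and let $\delta>0$ be rational. Choose $b\in D$ with $\|a-b\|<\delta$.
The image of $b$ in $\A/\J$ has norm less than $\delta$, so $(b-\delta)_+\in\J\cap D$. This element generates some $\I_U\subseteq\J$,
and it is within $2\delta$ of $a$. Thus $\J$ is the closed sum of the $\I_U$s which it contains. These form a countable family closed under finite sums,
and the proposition follows.
\end{proof}

\section{Some families of stable ideals}

\begin{theorem}\label{families}
Suppose that $L$ is a countable lattice and $\Sf\subseteq L$. The following are equivalent:
\begin{enumerate}
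\item There is a copy $(\I_U)_{U\in L}$ of $L$ in a separable $C^*$-algebra such that $\Sf=\{U\in L:\I_U\text{ is stable}\}$.
\item $0\in\Sf$, and whenever $r\geq1$, $S_1,\dots,S_r\in\Sf$, $V_1\wedge\dots\wedge V_r=0$ and $U\leq S_i\vee V_i$ for all $i$, we have $U\in\Sf$.
\end{enumerate}
The algebra in (1) can be chosen as in (3) or as in (4) of Theorem \ref{main}. If $0$ is prime in $L$, then (2) says only that $\Sf$ is nonempty and downward closed.
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2) The algebra $(\I_U+\I_{V_i})/\I_{V_i}$ is an ideal of a quotient of $\I_{S_i}$, so $\ind(\I_U,\I_{V_i})\leq1$.
Now apply (s4).

(2) $\Rightarrow$ (1) Write $U\preceq V$ if there are $r\geq1$, $S_i\in\Sf$ and $V_i\in L$ such that $V_1\wedge\dots\wedge V_r\leq V$ and
$U\leq S_i\vee V_i$ for all $i\leq r$. Note that $U\leq V$ implies $U\preceq V$. Define $s(U,V)=0$ if $U\leq V$,
$s(U,V)=1$ if $U\preceq V$ but $U\not\leq V$, and $s(U,V)=2$ otherwise. Then (s1) holds, and $s$ is nondecreasing in $U$ and nonincreasing in $V$.
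This gives (s2) when one of the summands on its right-hand side is zero. In the remaining case the right-hand side is at least $2$.
Replacing $V_i$ by $V_i\vee V$ shows that $U\preceq V$ implies $U\vee V\preceq V$, which gives (s3).
Concatenating the lists of witnesses shows that $U\preceq V$ and $U\preceq W$ imply $U\preceq V\wedge W$, which gives (s4).
By (2) we have $s(U,0)\leq1$ if and only if $U\in\Sf$. Apply Theorem \ref{main}.

Finally, if $0$ is prime, then $V_1\wedge\dots\wedge V_r=0$ forces some $V_i$ to be $0$.
\end{proof}

\begin{corollary}\label{finite}
Suppose that $L$ is a finite lattice. The following are equivalent:
\begin{enumerate}
\item Every separable $C^*$-algebra whose lattice of ideals is isomorphic to $L$ has a greatest stable ideal.
\item For every prime $P\in L$ the set $\{U\in L:P\leq U\}$ is a chain.
\end{enumerate}
In particular, every separable $C^*$-algebra with at most four ideals has a greatest stable ideal.
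There is a nonstable separable AH algebra with exactly five ideals which is the sum of two stable ideals.
\end{corollary}
\begin{proof}
(2) $\Rightarrow$ (1) Let $S_1,S_2$ correspond to stable ideals. For each prime $P$ the elements $S_1\vee P$ and $S_2\vee P$ are comparable,
so $S_1\vee S_2\leq S_i\vee P$ for some $i$. The meet of all primes is $0$. By Theorem \ref{families} the ideal
corresponding to $S_1\vee S_2$ is stable. Hence so is the sum of all stable ideals.

(1) $\Rightarrow$ (2) Suppose that $S_1,S_2$ are incomparable elements above a prime $P$. Let $\Sf$ consist of all $U$ such that for each prime $Q$
we have $U\leq S_1\vee Q$ or $U\leq S_2\vee Q$. If $V_1\wedge\dots\wedge V_r=0$, then each prime lies above some $V_i$.
It follows that $\Sf$ satisfies (2) of Theorem \ref{families}. We have $S_1,S_2\in\Sf$, while $Q=P$ shows that $S_1\vee S_2\notin\Sf$.
The algebra given by Theorem \ref{families} and Theorem \ref{main} (4) has no greatest stable ideal.

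A lattice with at most four elements is a chain or the four-element Boolean algebra, and it satisfies (2).
For the last statement take $L=\{0,D,S_1,S_2,1\}$, where $S_1\wedge S_2=D\neq0$ and $S_1\vee S_2=1$, and take $\Sf=L\setminus\{1\}$.
Here $0$ is prime, so Theorem \ref{families} applies.
\end{proof}

For a sequence of ideals $(\J_i)_{i\in\N}$ and $X\subseteq\N$, let $\J_X$ denote the closed sum of the $\J_i$ for $i\in X$.
Recall that a function $\mu$ on the subsets of $\N$ is a lower semicontinuous submeasure if $\mu(\emptyset)=0$, it is monotone and subadditive,
and $\mu(X)$ is the supremum of its values on the finite subsets of $X$.

\begin{theorem}\label{submeasures}
Suppose that $\mu:\wp(\N)\to\N\cup\{\infty\}$ vanishes exactly at $\emptyset$. The following are equivalent:
\begin{enumerate}
\item There are ideals $(\J_i)_{i\in\N}$ of a separable $C^*$-algebra such that $\ind(\J_X)=\mu(X)$ for all $X\subseteq\N$.
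\item $\mu$ is a lower semicontinuous submeasure.
\end{enumerate}
The algebra in (1) can be chosen to be of type $I$.
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2) follows from Proposition \ref{necessary} and \eqref{continuity}.

(2) $\Rightarrow$ (1) Let $L$ be the lattice of subsets of $\wp(\N)$ generated by $\emptyset$, $\wp(\N)$ and the sets $W_i=\{x\subseteq\N:i\in x\}$.
It is countable, and its members are upward closed families. For $U,V\in L$ and $x\subseteq\N$ put
$$\tau(U,x)=\min\{\mu(T):T\subseteq\N,\ x\setminus T\notin U\},\qquad s(U,V)=\sup\{\tau(U,x):x\notin V\},$$
where $\min\emptyset=\infty$ and $\sup\emptyset=0$. We have $\tau(U,x)=0$ if and only if $x\notin U$, which gives (s1).
If $x\notin V$, then no subset of $x$ is in $V$, which gives (s3). Condition (s4) is immediate.
For (s2) assume that the right-hand side is finite and let $x\notin W$. There is $T$ with $\mu(T)\leq s(V,W)$ and $x\setminus T\notin V$.
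Then there is $T'$ with $\mu(T')\leq s(U,V)$ and $x\setminus(T\cup T')\notin U$. So $\tau(U,x)\leq s(U,V)+s(V,W)$.

Realize $s$ as in Theorem \ref{main} (3) and put $\J_i=\I_{W_i}$. For a finite $X$ and $U=\bigcup_{i\in X}W_i$ we have
$\tau(U,x)=\mu(x\cap X)$. Hence $\ind(\J_X)=s(U,\emptyset)=\mu(X)$. The equality extends to infinite $X$ by \eqref{continuity}.
\end{proof}

\begin{corollary}\label{sums}
If a separable $C^*$-algebra $\A$ is the sum of $k\geq1$ stable ideals, then $M_k(\A)$ is stable. For each $k$ there is such an $\A$ of type $I$
for which $M_n(\A)$ is not stable for any $1\leq n<k$. There is also a separable type $I$ algebra $\A$ which is the closed sum of its stable ideals,
such that no $M_n(\A)$ is stable.
\end{corollary}
\begin{proof}
The first statement follows from Proposition \ref{necessary} and Lemma \ref{movable}. For the others apply Theorem \ref{submeasures}
to the counting measure, and take $\A=\J_X$ with $|X|=k$ or $X=\N$.
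\end{proof}

\begin{corollary}\label{continuum}
There is a separable type $I$ $C^*$-algebra with continuum many maximal stable ideals.
\end{corollary}
\begin{proof}
For a nonempty $X$ put $\mu(X)=2$ if $X$ contains some pair $\{2i,2i+1\}$, and $\mu(X)=1$ otherwise. With $\mu(\emptyset)=0$ this is a lower
semicontinuous submeasure. Let $(\J_i)$ be as in Theorem \ref{submeasures}. If $X$ contains exactly one element of each pair, then $\J_X$ is stable.
By separability, \eqref{continuity} and Zorn's lemma, it lies in a maximal stable ideal. Distinct such sets $X$ give distinct maximal stable ideals,
because no stable ideal contains $\J_{2i}+\J_{2i+1}$. A separable algebra has at most continuum many ideals.
\end{proof}

We close with the observation that ideals of finite index greater than one are present in every separable counterexample.
The cases of AF algebras and of algebras absorbing the Jiang--Su algebra also follow from known results on extensions
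(\cite{rordam-stable}, \cite{hrw}).

\begin{proposition}\label{positive}
Suppose that $\A$ is a separable $C^*$-algebra in which every ideal of finite index is stable. Then $\A$ has a greatest stable ideal.
This applies to all separable AF algebras, and in particular to all separable scattered $C^*$-algebras.
\end{proposition}
\begin{proof}
By Proposition \ref{necessary} finite sums of stable ideals are stable. By separability and \eqref{continuity}, so is the closed sum of all stable ideals.
Ideals of AF algebras are AF. If $\I$ is a separable AF algebra and $M_n(\I)$ is stable, then $\I$ has no nonzero bounded trace,
so it is stable by \cite{blackadar-af}. Separable scattered algebras are AF by Lemma 5.1 of \cite{lin}.
\end{proof}

\end{document}
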